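\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\tr}{\mathrm{tr}}

\title{Codimensions of Jordan algebras}
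\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract:} We determine the asymptotic size of the Jordan operad in characteristic zero. Its $n$th component has dimension $n!/2$, with a relative error that decreases faster than every exponential. Equivalently, its exponential generating function is $\frac{1}{2(1-t)}$ plus an entire function.

We also prove a Jordan analogue of the theorems of Grishkov and Petrogradsky on Lie algebras: the codimensions of any Jordan PI-algebra, special or exceptional, are eventually bounded by $n!/(\ln\cdots\ln n)^n$. The codimensions of an arbitrary Jordan algebra are therefore either asymptotic to $n!/2$ or smaller than $n!/r^n$ for every $r$. The proofs use paths in the Tits-Kantor-Koecher algebra and the universal envelope of level $2$.
\end{small}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$, and let $\cJ$ be the free unital Jordan algebra on countably many generators. The elements that are multilinear in the first $n$ generators form the $n$th component $\cJ(n)$ of the Jordan operad. This $S_n$-module determines the degree $n$ part of every free Jordan algebra.

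Kashuba and Mathieu \cite{KM} derived a formula for $\cJ(n)$ from a conjecture on the homology of the Lie algebra $\fsl_2(\cJ)$. Lau and Mathieu \cite{LM1} proposed to approach that conjecture through Weyl modules and highest weight categories. Dotsenko and Hentzel \cite{DH} confirmed the formula for $n\leq 10$, but showed that it fails in degree $19$ on two generators. The expected highest weight property fails with it \cite{LM2}. To our knowledge, even the exponential rate of $\dim\cJ(n)/n!$ has remained unknown.

There is a natural map from $\cJ$ to the space $H$ of reversible elements in the free associative algebra, and $\dim H(n)=n!/2$ for $n\geq2$. Its image is the free special Jordan algebra $SJ$. Its kernel $S$ consists of the {\it $s$-identities}. The map fails to be surjective from degree $4$ on, because of the tetrads, and it fails to be injective from degree $8$ on \cite{Gl}. The modules $SJ(n)$ have been computed for $n\leq12$ \cite{MS}. Our first main result says that both failures are negligible. We write $\ln_q$ for the $q$-fold iterate of the logarithm.

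\bigskip
\noindent
{\bf Theorem A.} {\em There is an integer $q$ such that $\dim S(n)$ and $\dim (H/SJ)(n)$ are at most $n!/(\ln_q n)^n$ for all large $n$. In particular,
$$\Big|\dim\cJ(n)-\frac{n!}{2}\Big|\leq \frac{n!}{(\ln_q n)^n}\qquad\hbox{for all large }n.$$}

\noindent
This is Theorem \ref{main}. For comparison, the ratios $2\dim\cJ(n)/n!$ computed in \cite{DH} for $n=8,9,10$ are $0.947$, $0.966$ and $0.984$. The theorem is asymptotic, and does not give the exact dimensions.

The {\it $n$th codimension} $c_n(J)$ of a Jordan algebra $J$ is the dimension of $\cJ(n)$ modulo the identities of $J$. One calls $J$ a {\it PI-algebra} if it satisfies an identity which is not an $s$-identity. Associative PI-algebras have exponentially bounded codimensions \cite{Re}. For Lie PI-algebras, Grishkov \cite{Gr} and Razmyslov \cite{Ra} showed that the exponential generating function of the codimensions is entire, and Petrogradsky \cite{P1} found a scale of growth types, with upper bounds of the form $n!/(\ln_qn)^n$. Jordan PI-algebras can have overexponential growth \cite{Dr,GZ}, and Petrogradsky conjectured that a similar scale should appear for them \cite{P2}. We prove the upper bound for such a scale. It appears as Theorem \ref{PI}.

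\bigskip
\noindent
{\bf Theorem B.} {\em For every Jordan PI-algebra $J$, there is an integer $q$ such that $c_n(J)\leq n!/(\ln_q n)^n$ for all large $n$.}

\bigskip
\noindent
This cannot be read off from the Lie case, because the Tits-Kantor-Koecher algebra of a Jordan PI-algebra may satisfy no identity. For example, the Jordan algebra of a nondegenerate form of infinite rank yields an infinite orthogonal Lie algebra. Together, Theorems A and B leave a gap in the possible growth of Jordan algebras.

\bigskip
\noindent
{\bf Corollary C.} {\em For every Jordan algebra $J$, one of the series
$$\sum_{n\geq1}c_n(J)\frac{t^n}{n!}\qquad\hbox{and}\qquad\sum_{n\geq1}c_n(J)\frac{t^n}{n!}-\frac1{2(1-t)}$$
is an entire function. The first case occurs exactly when $J$ is a PI-algebra.}

\bigskip
We deduce Theorem A from Theorem B by studying the universal envelope $\cU_2(\cJ)$ of level $2$ introduced in \cite{LM1}. Modulo a negligible subspace, every reversible element is a Jordan element. It follows that the ideal of $s$-identities in $\cU_2(\cJ)$ has a negligible space of generators. The key step is Theorem \ref{annihilation}, which shows that a generator of degree $j$ is annihilated by products of $j+1$ elements of one fixed ideal. Because the number of factors is linear in $j$, the resulting estimates can be summed over all degrees.

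We also obtain the typical multiplicities in $\cJ(n)$, and the following statement, which is Corollary \ref{KMfails}.

\bigskip
\noindent
{\bf Corollary D.} {\em The value of $\dim\cJ(n)$ predicted in \cite{KM} is incorrect for infinitely many $n$.}

\section{Free Jordan algebras and their envelopes}

Let $V$ be a vector space with a countable ordered basis, whose elements we call {\it letters}. Let $\cJ$ and $A$ be the free unital Jordan and associative algebras on $V$. Jordan products are written $a\cdot b$, so that $a\cdot b=\frac12(ab+ba)$ in $A$. The reversal of words is denoted by $*$, and $H=\{a\in A: a^*=a\}$. A {\it T-ideal} is an ideal of $\cJ$ stable under all endomorphisms. We refer to \cite{Ja} for standard facts on Jordan algebras.

\subsection{Small spaces}

For a space $X$ depending functorially on $V$, let $X(n)$ be its part multilinear in the first $n$ letters, and set
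$$c_X(t)=\sum_{n\geq0}\dim X(n)\,\frac{t^n}{n!}.$$
Then $c_{X\ot Y}=c_Xc_Y$. Complements will always be chosen $GL(V)$-stable. The space $W=V\oplus\Sym^2V$, which we view inside $\cJ$, has $c_W(t)=t+t^2/2$.

A function of $t\geq1$ is {\it tower-bounded} if it is bounded by some iterated exponential $\exp_q(t)$. We say that $X$ is {\it small} if $c_X$ is tower-bounded. Power series with nonnegative coefficients that are tower-bounded remain so under sums, products, compositions, derivatives and integrals. Thus subquotients, extensions and tensor products of small spaces are small.

\begin{lemma}\label{small}
\begin{enumerate}
\item[{\rm (1)}] If $X$ is small, then for some $q$ we have $\dim X(n)\leq n!/(\ln_qn)^n$ for all large $n$.
\item[{\rm (2)}] Let $0\leq x_n\leq C^{n+1}n!$. If there is a tower-bounded function $n_0$ with $x_n\leq n!\,T^{-n}$ for all $T\geq1$ and $n\geq n_0(T)$, then $\sum x_nt^n/n!$ is tower-bounded.
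\item[{\rm (3)}] Let $X$ be a right module over an algebra generated by $W$, and let $X'$ be a submodule. If $X$ is generated by a small subspace and $X/X'$ is small, then $X'$ is generated by a small subspace.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof.} For (1), put $t=\ln_qn$ in $\dim X(n)\leq n!\exp_q(t)t^{-n}$, and then replace $q$ by $q+1$. For (2), split the sum at $n_0(2t)$.

For (3), let $X_0$ be the generating subspace, write $X=X_1\oplus X'$, and let $p$ be the projection on $X'$. Let $X''$ be the submodule generated by $p(X_0+X_1W)$. Then $X_1+X''$ contains $X_0$ and is stable under $W$. It therefore equals $X$, and $X''=X'$.\qed

\subsection{The envelope of level 2}

Let $\cU=\cU_2(\cJ)$ be the unital universal multiplication envelope of $\cJ$, generated by the operators $L_a$. Its modules are the dominant $\cJ$-spaces of level $2$ \cite{LM2}. If $w$ is a new letter, then $u\mapsto uw$ identifies $\cU$ with the part of the free Jordan algebra on $V\oplus kw$ that is linear in $w$.

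The algebra $\cU$ is generated by $L_W$, and it has an anti-involution fixing every $L_a$. Writing $\partial_{a,b}=[L_a,L_b]$, we have
\begin{equation}\label{basic}
[\partial_{a,b},L_c]=L_{\partial_{a,b}c},\qquad \partial_{a,b\cdot c}=\partial_{a\cdot b,c}+\partial_{a\cdot c,b},\qquad 2L_a^3=3L_{a^2}L_a-L_{a^3}.
\end{equation}
We set $U_{a,b}=2(L_aL_b+L_bL_a-L_{a\cdot b})$, which acts on $A$ by $h\mapsto ahb+bha$.

\begin{lemma}\label{ideal}
If a subspace $X\subseteq\cJ$ is stable under inner derivations, then the ideal it generates is spanned by the elements $a\cdot(b\cdot x)$, with $a,b\in\cJ$ and $x\in X$.
\end{lemma}

\noindent
{\bf Proof.} Modulo this span, $L_aL_bL_cx$ is symmetric in $a,b,c$. It vanishes for $a=b=c$, by the last relation in (\ref{basic}).\qed

\bigskip
Let $B=A\ot A$, identified with $AwA$ by $a\ot b\mapsto awb^*$. There is a homomorphism
$$\theta:\cU\to B,\qquad L_a\mapsto\tfrac12(a\ot1+1\ot a).$$
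Its kernel $N$ consists of the $s$-identities linear in $w$, and is stable under the anti-involution. Its image $\overline\cU$ lies in the algebra $\Gamma$ of symmetric tensors, which corresponds to the reversible elements of $AwA$. Hence
\begin{equation}\label{shift}
N(n)\simeq S(n+1)\qquad\hbox{and}\qquad(\Gamma/\overline\cU)(n)\simeq(H/SJ)(n+1).
\end{equation}

Let $F_j\subseteq A$ be the span of the associative products of $j$ elements of $SJ$. These spaces increase with $j$ and exhaust $A$. Since $abc+cba\in SJ$ for $a,b,c\in SJ$, we have $H\cap F_3=SJ$.

\subsection{Traces}

Let $\tr:\cJ\to\cT$ be the quotient by the span of all associators $(a\cdot b)\cdot c-a\cdot(b\cdot c)$. Let $\cT_0$ be the kernel of the natural map $\cT\to A/[A,A]$. The next lemma expresses the cyclicity of the Jordan operad, observed in \cite{KM}.

\begin{lemma}\label{trace}
Let $u$ be a letter, and let $J$ be the free Jordan algebra on the other letters. Then $f\mapsto\tr(u\cdot f)$ is a bijection from $J$ to the part of $\cT$ linear in $u$. Moreover, $\tr(u\cdot f)\in\cT_0$ if and only if $f\in S$.
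\end{lemma}

\noindent
{\bf Proof.} Surjectivity follows from $\tr((a\cdot b)\cdot c)=\tr(a\cdot(b\cdot c))$. The dual $J^*$ is a Jordan bimodule, and the linear form $(a,\phi)\mapsto\phi(1)$ on the split null extension $J\oplus J^*$ vanishes on associators. Substituting $\phi$ for $u$ sends $\tr(u\cdot f)$ to $\phi(f)$, which proves injectivity. The last assertion holds because $a\mapsto ua$ is injective modulo $[A,A]$ on elements not involving $u$.\qed

\section{Jordan algebras with a polynomial identity}

In this section, $J$ is a Jordan PI-algebra, not necessarily unital. Let $\widehat J$ be its unital hull, and let
$$\fG=TKK(\widehat J)=\fG_{-1}\oplus\fG_0\oplus\fG_1,\qquad \fG_1=e\ot\widehat J,\qquad\fG_{-1}=f\ot\widehat J$$
be the Tits-Kantor-Koecher algebra with its short grading. With the conventions of \cite{LM1},
\begin{equation}\label{triple}
[[e(a),f(b)],e(c)]=2e(\{abc\}),\qquad[[e(b),f(a)],f(c)]=-2f(\{abc\}),
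\end{equation}
where $\{abc\}=\frac12U_{a,c}b$. The same formulas hold with $e$ and $f$ exchanged.

\subsection{A Lie identity}

\begin{lemma}\label{Lie}
There is a nonzero multilinear Lie polynomial $g(z_1,\ldots,z_m)$ such that
$$g([u_1,y],\ldots,[u_m,y])=0$$
for $s=\pm1$, all $y\in\fG_s$, and all $u_1,\ldots,u_m\in\fG_{-s}$.
\end{lemma}

\noindent
{\bf Proof.} The Jordan elements $xy^ix$, $i\geq1$, freely generate a subalgebra of $A'=k\langle x,y\rangle$. Hence $J$ satisfies a homogeneous identity $p(x,y)$ that is nonzero in $A'$. The quotient $A'/A'pA'$ is spanned by the words avoiding the leading word of $p$, so its exponential growth rate is less than $2$. The free Lie algebra on $x,y$ has growth rate $2$. Thus $A'pA'$ contains a nonzero Lie polynomial of odd degree $m\geq3$.

This polynomial is reversible, so it is a sum of terms $apb+b^*pa^*$. By Cohn's theorem, reversible elements in three letters are Jordan elements. Therefore the polynomial lies in the Jordan ideal generated by $p$. It can also be written using only the operation $\partial_{a,b}c=\frac14[[a,b],c]$. By Shirshov's theorem, the free Jordan algebra on two generators is special. After linearizing, we obtain a multilinear identity $\ell$ of $J$, built from the operation $\partial_{a,b}c$. Replacing this operation by $[[a,b],c]$ turns $\ell$ into a nonzero Lie polynomial $g$.

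Since $\partial_{a,b}c$ vanishes when an argument is $1$, the algebra $\widehat J$ satisfies $\ell$. So does each homotope $\widehat J^{(b)}$, with product $(a,c)\mapsto\{abc\}$. Indeed, over $k[\varepsilon]/(\varepsilon^m)$ the element $1+\varepsilon b$ is the square of an invertible element, so the homotope at $1+\varepsilon b$ is isomorphic to $\widehat J\ot k[\varepsilon]/(\varepsilon^m)$. It then suffices to take the coefficient of $\varepsilon^{m-1}$.

Fix $y\in\fG_s$, and put $E_u=[u,y]$ for $u\in\fG_{-s}$. By (\ref{triple}), $u\bullet u'=[E_u,u']$ is a homotope product on $\fG_{-s}$, so it satisfies $\ell$. Applying $(\mathrm{ad}\,y)^3$ to $[u,u']=0$ gives $[y,[E_u,E_{u'}]]=0$. Hence $[[E_u,E_{u'}],E_{u''}]=E_v$, where $v=\partial_{u,u'}u''$ is computed with the product $\bullet$. Thus $g(E_{u_1},\ldots,E_{u_m})=E_{\ell(u_1,\ldots,u_m)}=0$.\qed

\bigskip
We regard $g$ as an associative polynomial, and normalize it so that $z_m\cdots z_1$ has coefficient $1$. Define nonzero polynomials $g_j(z_1,\ldots,z_j)$ by $g_m=g$ and
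\begin{equation}\label{gj}
g_j=z_jg_{j-1}+(\hbox{monomials not beginning with }z_j).
\end{equation}
Then $g_0=1$.

\subsection{A path algebra}

Consider the quiver with vertices $-1,0,1$. A {\it type} is a pair $\tau=(i,s)$, with $s=\pm1$, such that $i$ and $i+s$ are vertices. There are four types. For each type and each letter $y$, there is an arrow $y_\tau$ from $i$ to $i+s$. Let $\cA$ be the path algebra, with paths read from left to right, and extend the notation $y_\tau$ linearly to $y\in V$.

Let $y^s$ be the sum of the two elements $y_{(i,s)}$. The elements $y^{\pm1}$ generate a Lie subalgebra of $\cA$. It is graded by giving $y^s$ degree $s$, and we denote its components by $\mathfrak L_s$. For $\tau=(i,s)$ and $0\leq j\leq m$, put
$$h_{\tau,j}(y;u_1,\ldots,u_j)=y_\tau\,g_j([u_1,y^s],\ldots,[u_j,y^s]),\qquad u_1,\ldots,u_j\in\mathfrak L_{-s}.$$
Let $\bj=(j_\tau)\in\{0,\ldots,m\}^4$. For a fixed $y\in V$, let $\fa_\bj(y)$ be the ideal of $\cA$ generated by all the elements $h_{\tau,j_\tau}(y;u_1,\ldots,u_{j_\tau})$. For $d\geq0$, define
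\begin{align*}
\Rel_{\bj,d}&=\hbox{Span}\{y^d\ot a\,:\,y\in V,\ a\in\fa_\bj(y)\}\subseteq\Sym^dV\ot\cA,\\
M_{\bj,d}&=(\Sym^dV\ot\cA)/\Rel_{\bj,d},\\
\fb_{\bj,d}&=\{a\in\cA\,:\,\Sym^dV\ot a\subseteq\Rel_{\bj,d}\}.
\end{align*}
The space $\fb_{\bj,d}$ is an ideal of $\cA$. The map $a\mapsto x_1\cdots x_d\ot a$, with new letters $x_i$, embeds $(\cA/\fb_{\bj,d})(n)$ in $M_{\bj,d}(n+d)$.

\begin{proposition}\label{paths}
The spaces $M_{\bj,d}$ and $\cA/\fb_{\bj,d}$ are small for all $\bj$ and $d$.
\end{proposition}

We argue by induction on $\sum j_\tau$. The scheme of lowering the degree of an identity after the largest letter comes from the Lie case \cite{Gr,P1}. The new difficulty is that the parameter $y$ is the same throughout $h_{\tau,j}$. The factor $\Sym^dV$ is there to keep track of it.

Fix $\bj$ and $d$, and write $\Rel=\Rel_{\bj,d}$. If $j_\tau>0$, let $\bj'$ be obtained from $\bj$ by lowering $j_\tau$ by one, and put $\fb^\tau=\fb_{\bj',d+1}$. If $j_\tau=0$, put $\fb^\tau=\cA$. By induction, each $\cA/\fb^\tau$ is small.

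\begin{lemma}\label{key}
Let $\tau,\sigma$ be types, and let $\nu$ be a letter that does not occur in $y\in V$ or in $b\in\fb^\tau$. Modulo $\Rel$, the element $y^d\ot y_\tau\nu_\sigma b$ is a combination of monomials in which $\nu$ occurs exactly once, and does so in the path, after the second arrow.
\end{lemma}

\noindent
{\bf Proof.} If $j_\tau=0$, then $y_\tau\in\fa_\bj(y)$ and the element is in $\Rel$. Suppose that $j=j_\tau>0$. Then $y^{d+1}\ot b$ is a combination of elements $v^{d+1}\ot a$ with $a\in\fa_{\bj'}(v)$. Setting $\nu=0$, we may assume that $\nu$ does not occur in them. Apply the linear map $v^{d+1}\ot a\mapsto v^d\ot v_\tau\nu_\sigma a$. It remains to treat $v^d\ot v_\tau\nu_\sigma a$.

This element is in $\Rel$ if $a$ is a multiple of a generator of type other than $\tau$. So let $a=p\,h_{\tau,j-1}(v;u_1,\ldots,u_{j-1})\,p'$, where $p$ and $p'$ are paths and $\tau=(i,s)$. We may assume that $v_\tau\nu_\sigma p\,v_\tau\neq0$, so that $\nu_\sigma p$ goes from $i+s$ to $i$. Let $u_j\in\mathfrak L_{-s}$ be the left-normed bracket of the signed letters of $\nu_\sigma p$. Then $v_\tau u_j$ is $v_\tau\nu_\sigma p$ plus paths in which $\nu$ comes later. By (\ref{gj}),
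$$h_{\tau,j}(v;u_1,\ldots,u_j)=v_\tau\nu_\sigma p\,h_{\tau,j-1}(v;u_1,\ldots,u_{j-1})+\cdots,$$
where $\nu$ comes after the second arrow in each omitted term. The left side belongs to $\fa_\bj(v)$.\qed

\bigskip
The next lemma is an elementary case of Bott's vanishing theorem.

\begin{lemma}\label{plane}
If $\dim E=2$, then $\Sym^dE\ot E^{\ot(d+1)}$ is spanned by the tensors $y^d\ot v_0\ot\cdots\ot v_d$ in which some $v_i$ equals $y$.
\end{lemma}

\noindent
{\bf Proof.} A linear form vanishing on these tensors is a polynomial of degree $d$ in $y$ that is divisible by each of the $d+1$ determinants $\det(y,v_i)$. It is therefore zero.\qed

\subsection{Blocks}

A multilinear monomial of $\Sym^dV\ot\cA$ consists of $d$ {\it outer letters} and a path. We give the outer letters position $0$, and number the positions in the path from $1$. To compare two monomials on the same letters, consider the largest letter whose positions differ. The monomial in which it lies further to the right is the smaller one. If all positions agree, compare the sequences of types lexicographically. Paths are ordered in the same way.

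A {\it block} is a multilinear path $y_\tau\nu_\sigma\beta$ such that
\begin{enumerate}
\item[(B1)] $\beta$ is the largest path in some multilinear element of $\fb^\tau$;
\item[(B2)] $\nu$ is larger than $y$ and than every letter of $\beta$.
\end{enumerate}
Here $\beta$ may have length $0$. We call $(y,\nu)$ the {\it head} of the block. Being a block depends only on the types and on the relative order of the letters. A multilinear path is {\it reducible} if it contains $d+1$ disjoint blocks whose heads $(y_0,\nu_0),\ldots,(y_d,\nu_d)$, listed from left to right, satisfy
$$\min(\nu_0,\ldots,\nu_d)>y_0>y_1>\cdots>y_d.$$

\begin{lemma}\label{reduce}
Modulo $\Rel$, a multilinear monomial with reducible path is a combination of smaller monomials.
\end{lemma}

\noindent
{\bf Proof.} Let $\mu$ be the monomial, and let $x_1,\ldots,x_d$ be its outer letters. For the $i$th block, choose $b_i\in\fb^{\tau_i}$ with leading term $\beta_i$, all of whose paths have the same endpoints. In $\mu$, replace the outer part by $y^d$, each $y_i$ by a vector $v_i$, and each $\beta_i$ by $b_i$. Call the result $\Phi(y;v_0,\ldots,v_d)$.

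If $v_i=y$ is a combination of the letters $x_a$ and $y_l$, we apply Lemma \ref{key} to the $i$th block, leaving the rest of the path alone. Modulo $\Rel$, this rewrites $\Phi$ as a combination of terms of the same length in which $\nu_i$ has moved to the right. Call these {\it error terms of index $i$}.

Let $x$ be any combination of the $x_a$, and $z$ any combination of the $y_l$. By Lemma \ref{plane}, $\Phi(x;z,\ldots,z)$ is congruent to a combination of error terms. Polarize in $x$ and $z$, and take the multilinear component. The left side becomes a nonzero multiple of the sum obtained from $\mu$ by replacing each $\beta_i$ by $b_i$ and permuting $y_0,\ldots,y_d$ in all ways. Its largest monomial is $\mu$, because $y_0>\cdots>y_d$.

Now consider a monomial in an error term of index $i$, and the largest letter whose position differs from its position in $\mu$. Since $\nu_i$ has moved, this letter is neither one of the $y_l$ nor a letter of $\beta_i$. So it is $\nu_i$, or an outer letter of $\mu$ that has entered the path, or the largest displaced letter of some $\beta_l$ with $l\neq i$. In each case it has moved to the right. The monomial is therefore smaller than $\mu$.\qed

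\subsection{Counting paths}

\noindent
{\bf Proof of Proposition \ref{paths}.} Let $x_n$ be the number of paths on $n$ given letters that are not reducible. By Lemma \ref{reduce}, $\dim M_{\bj,d}(n+d)\leq\binom{n+d}{d}x_n$. It is enough to show that $\sum x_nt^n/n!$ is tower-bounded.

Let $\varphi$ be the exponential generating function of the paths containing no block, and let $\psi=\sum_\tau c_{\cA/\fb^\tau}$. Write such a path as $p'\nu_\sigma p''$, where $\nu$ is its largest letter. If $p'$ ends with an arrow of type $\tau$, then $p''$ is not the largest path of an element of $\fb^\tau$. The paths with this property form a basis of the multilinear part of $\cA/\fb^\tau$. Hence $\varphi'\leq4(1+\psi)\varphi$ coefficientwise. Since $\varphi(0)=3$, the function $\varphi$ is tower-bounded.

Fix $T\geq1$, and set
$$t=4T,\qquad\varepsilon=\frac{\ln2}{\ln(8t\varphi(t))},\qquad r=\lfloor\varepsilon n\rfloor,\qquad K=\big\lceil(100T)^{4/\varepsilon}\big\rceil.$$
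We assume $n\geq2/\varepsilon$, so that $r\geq\varepsilon n/2$.

First consider the paths that do not contain $r$ disjoint blocks. Reading from the left and cutting whenever a block is completed, we write such a path as at most $r$ paths without blocks, separated by single arrows. So there are at most
$$n!\,t^{-n}(8t\varphi(t))^r\leq n!\,(2T)^{-n}$$
of them.

Next consider the paths that contain $r$ disjoint blocks and are not reducible. There are at most $3\cdot2^n$ choices for the sequence of types, and at most $2^n$ choices for the positions of the $r$ heads. Fix these, and choose the order of the letters by placing independent uniform random numbers from $[0,1]$ at the $n$ positions. Divide $[0,1]$ into $K$ equal intervals.

The probability that at least $r/2$ heads have both entries in one interval is at most $2^rK^{-r/2}$. If this does not happen, there are $r'=\lceil r/2K\rceil$ heads whose first entries lie in a common interval and whose second entries lie in higher intervals. Since the path is not reducible, these first entries contain no decreasing subsequence of length $d+1$. By Dilworth's theorem, at most $d^{2r'}$ permutations of $r'$ objects have this property, as in Latyshev's proof \cite{La} of Regev's theorem. The number of paths in question is thus at most
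$$3\cdot8^n\,n!\,\Big(K^{-r/2}+\frac{d^{2r'}}{r'!}\Big).$$
We have $K^{-r/2}\leq(100T)^{-n}$ and $r'\geq\varepsilon n/4K$. The second term in parentheses is also at most $(100T)^{-n}$ as soon as $r'\geq3d^2(100T)^{4K/\varepsilon}$. The whole expression is then at most $n!\,(2T)^{-n}$.

Consequently $x_n\leq n!\,T^{-n}$ once $n$ exceeds a tower-bounded function of $T$. Lemma \ref{small}(2) completes the induction.\qed

\begin{theorem}\label{PI}
For every Jordan PI-algebra $J$, the series $\sum c_n(J)t^n/n!$ is tower-bounded. In particular, $\cJ/I$ is small for every T-ideal $I\not\subseteq S$.
\end{theorem}

\noindent
{\bf Proof.} We may assume that $J$ is the free algebra on $V$ in its variety. The algebra $\cA$ acts on $\fG$ from the right: the vertices act as the projections on the $\fG_i$, and $y^{1}$ and $y^{-1}$ act by brackets with $e(y)$ and $f(y)$. By Lemma \ref{Lie}, this action factors through $M=M_{\bj,0}$ for $\bj=(m,m,m,m)$.

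Let $\Lambda\subseteq J$ be the span of the elements $L_{y_1}\cdots L_{y_{2r}}y_0$, where $r\geq0$ and the $y_i$ are letters. We have $2L_aL_bc=\{abc\}+\{acb\}$. By (\ref{triple}), $\Lambda$ is therefore contained in the span of the $J$-components of the elements of $e(V)M$ lying in $\fG_{\pm1}$. So $\Lambda$ is small, by Proposition \ref{paths}.

Finally, $J$ is spanned by the elements $L_{w_1}\cdots L_{w_r}w_0$ with $w_i\in W$. Hence $c_J\leq(1+c_W)\,c_\Lambda(c_W)$.\qed

\bigskip
Theorem B follows by Lemma \ref{small}(1).

\section{Annihilators of special identities}

\subsection{Eigenvalues of one generator}

Let $x,u_1,\ldots,u_n$ be letters, with $n\geq3$. For any of the spaces $X$ considered above, let $X_{x,n}$ be the part that is multilinear in the $u_i$ and of arbitrary degree in $x$.

The envelope $\cU_2(k[x])$ is the ring $R_1=k[s,s']^{S_2}$, where $L_{p(x)}$ corresponds to $\frac12(p(s)+p(s'))$; see \cite[\S3.3]{LM1}. The ring $R=R_1^{\ot n}$ acts on $X_{x,n}$, its $i$th factor acting by the substitutions $u_i\mapsto\rho u_i$. A maximal ideal of $R$ is a list of $n$ unordered pairs of scalars.

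\begin{lemma}\label{support}
The $R$-modules $(\cT_0)_{x,n}$ and $(A/F_3)_{x,n}$ are finitely generated, of Krull dimension at most $2n/3$.
\end{lemma}

\noindent
{\bf Proof.} Let $\fm$ be a maximal ideal, corresponding to maximal ideals $\fm_1,\ldots,\fm_n$ of $R_1$. For $j\geq1$, let $\fq\subset R$ be generated by the $\fm_i^j$, placed in their respective factors. Choose a power $p$ of $\prod(x-r)$, the product being over the scalars $r$ occurring in $\fm$, such that $p(s)\in\fm_i^jk[s,s']$ for all $i$. Put $\fp=p^2k[x]$.

{\it Step 1: making $x$ algebraic.} Consider the free Jordan algebra on $x,u_1,\ldots,u_n$ modulo the elements of $\fm_i^ju_i$. In it, let $Z$ be the set of all $v$ such that $q\cdot v=0$ and $\partial_{q,v}=0$ for every $q\in\fp$. By the second relation in (\ref{basic}), $Z$ contains the $u_i$ and is closed under products and under multiplication by $k[x]$. So $\fp$ annihilates the ideal generated by the $u_i$, and $\fp$ is itself an ideal. The quotient $J'$ by $\fp$ has multilinear part $\cJ_{x,n}/\fq\cJ_{x,n}$.

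This part is spanned by the binary trees with leaves $u_1,\ldots,u_n$ and with an operator from $\cU_2(k[x]/\fp)$ on each edge. It is thus finite dimensional. Taking for $\fm$ the origin, the graded Nakayama lemma shows that $\cJ_{x,n}$ is finitely generated. So are its quotient $\cT_{x,n}$ and the submodule $(\cT_0)_{x,n}$.

The module $A_{x,n}$ is a sum of $n!$ polynomial rings $k[s_0,\ldots,s_n]$, each finite over $R$. The quotient $A'$ of $k\langle x,u_1,\ldots,u_n\rangle$ by $\fp$ and the $\fm_i^ju_i$ has multilinear part $A_{x,n}/\fq A_{x,n}$.

We now suppose that some scalar $r$ occurs exactly once or twice among the $2n$ entries of $\fm$, and show that both modules vanish at $\fm$. This will prove the lemma, since the remaining points have at most $2n/3$ distinct entries. Let $e\in k[x]/\fp$ be the idempotent attached to $r$. In $J'$ and in $A'$, the element $u_i$ has Peirce eigenvalue $0$, $\frac12$ or $1$ for $e$, according as $r$ occurs $0$, $1$ or $2$ times in the $i$th pair. After renumbering, $r$ occurs in the first pair, and $u_3,\ldots,u_n$ have eigenvalue $0$.

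{\it Step 2: traces.} By Lemma \ref{trace}, an element of $(\cT_0)_{x,n}$ has the form $\tr(u_2\cdot yu_1)$, where $y\in N$ involves only $x,u_3,\ldots,u_n$. These letters lie in $J'_0(e)\oplus J'_1(e)$.

If $u_1\in J'_1(e)$, then $yu_1=0$ in $J'$, because $y$ involves $u_3$. Suppose that $u_1\in J'_{1/2}(e)$. On this Peirce space, the maps $a\mapsto2L_a$ are commuting associative specializations of $J'_0(e)$ and $J'_1(e)$. The action of $y$ therefore factors through $\theta$, and again $yu_1=0$. Hence $(\cT_0)_{x,n}\subseteq\fq\cT_{x,n}$. This holds for every $j$, so Krull's intersection theorem shows that $(\cT_0)_{x,n}$ vanishes at $\fm$.

{\it Step 3: words.} If $u_1$ has eigenvalue $1$, the multilinear part of $A'$ is zero. Otherwise, consider the elements $\omega=au_iq$, where $u_i$ has eigenvalue $\frac12$, $q\in ek[x]$, and $a$ is a word in $(1-e)k[x]$ and the letters of eigenvalue $0$. For the empty word, take $a=1-e$. Then $\omega+\omega^*$ is a Jordan element, obtained from $u_i$ by successive multiplications.

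If $r$ occurs once, the multilinear part of $A'$ is spanned by elements
$$\omega=(\omega+\omega^*)e\qquad\hbox{and}\qquad\omega^*=e(\omega+\omega^*).$$
If $r$ occurs twice, it is spanned by elements
$$\omega_1\omega_2^*=(\omega_1+\omega_1^*)(\omega_2+\omega_2^*)(1-e)\qquad\hbox{and}\qquad\omega_1^*\omega_2=(\omega_1+\omega_1^*)(\omega_2+\omega_2^*)e.$$
All these lie in the image of $F_3$. By Nakayama's lemma, $(A/F_3)_{x,n}$ vanishes at $\fm$.\qed

\bigskip
The first part of the next proposition is a form of Zelmanov's tetrad eaters \cite{Ze,MZ}. Here it is obtained by the same dimension count as the second part.

\begin{proposition}\label{polys}
Let $r\geq0$. There are multilinear Jordan polynomials $f_1,f_2\notin S$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $af_1b\in F_3$ for all words $a,b$ of total length at most $r$.
\item[{\rm (2)}] Every multilinear $s$-identity of degree at most $r$ vanishes when one of its arguments lies in the T-ideal generated by $f_2$.
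\end{enumerate}
\end{proposition}

\noindent
{\bf Proof.} Grade $\cJ_{x,n}$ by the degree in $x$. The Hilbert series of its image in $A$ has a pole of order $n+1$ at $1$. Indeed, the $R$-module generated by $(\cdots(u_1\cdot u_2)\cdots)\cdot u_n$ maps onto the image of $R$ in $k[s_0,\ldots,s_n]$, and this image has Krull dimension $n+1$.

Consider the finitely many maps on $\cJ_{x,n}$ given by
$$f\mapsto afb\bmod F_3\qquad\hbox{and}\qquad f\mapsto\tr(u\cdot yf).$$
Here $a,b$ are words in distinct new letters, of total length at most $r$; the element $y$ runs through bases of the spaces $N(j)$, $j\leq r+1$, written in new letters; and $u$ is one more letter. These maps are homogeneous in $x$. By Lemma \ref{support}, the Hilbert series of their targets have poles of order at most $2(n+r+2)/3$. For large $n$ this is less than $n+1$, so the common kernel is not contained in $S$.

Choose a homogeneous element of the kernel outside $S$, and linearize it in $x$. The resulting polynomial $f$ satisfies (1). By Lemma \ref{trace}, it also satisfies $yf=0$ for $y\in N(j)$ and $j\leq r+1$. Since $N$ is an ideal, $yL_aL_bf=0$ for $y\in N(j)$ and $j\leq r-1$. Now (2) follows from Lemma \ref{ideal}.\qed

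\subsection{Lifting associative words}

Choose $f_1(w_1,\ldots,w_p)$ as in Proposition \ref{polys}(1), with $r=13$. Let
$$\eta=a\cdot(b\cdot f_1(w_1,\ldots,w_p)),$$
and call $a,b,w_1,\ldots,w_p$ the {\it parameters} of $\eta$. Any associative product of $\eta$ with at most $11$ Jordan elements lies in $F_3$.

For a tensor $X$ with factors in $\cJ$, let $\overline X\in A$ be the associative product of the factors. We can choose, once and for all, multilinear Jordan polynomials in the tensor factors and the parameters which define
$$X*\eta\in\cJ^{\ot3},\qquad\eta*X\in\cJ^{\ot3},\qquad\pi(X,\eta,Y,X')\in\cJ$$
for $X,X'\in\cJ^{\ot4}$ and $Y\in\cJ^{\ot3}$, in such a way that the following hold in $A$:
$$\overline{X*\eta}=\overline X\eta,\qquad\overline{\eta*X}=\eta\overline X,\qquad\pi(X,\eta,Y,X')=\tfrac12\big(\overline X\eta\overline Y\,\overline{X'}+(\overline X\eta\overline Y\,\overline{X'})^*\big).$$
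The last choice is possible because $H\cap F_3=SJ$. A tensor of length $3$ is regarded as a tensor of length $4$ by appending the factor $1$. We write $\one=1\ot1\ot1$.

Let $\eta'$ be a second copy of $\eta$, with its own parameters. The following formulas hold in $A$. In the first two, $X$ and $X'$ have length $3$.
\begin{enumerate}
\item[(P1)] $2L_z\,\pi(X,\eta,Y,X')=\pi(z\ot X,\eta,Y,X')+\pi(X,\eta,Y,X'\ot z)$.
\item[(P2)] $U_{z,z'}\,\pi(X,\eta,Y,X')=\pi(z\ot X,\eta,Y,X'\ot z')+\pi(z'\ot X,\eta,Y,X'\ot z)$.
\item[(P3)] $\pi(X,\eta,\eta'*Y,X')=\pi(X*\eta,\eta',Y,X')$.
\item[(P4)] $\pi(X,\eta,\eta'*\one,X')=\pi(X,\eta,\one,\eta'*X')$.
\item[(P5)] $\pi(\eta'\ot\one,\eta,Y,\one)=\pi(\one*\eta',\eta,Y,\one)$ and $\pi(\one,\eta,Y,\one\ot\eta')=\pi(\one,\eta,Y,\eta'*\one)$.
\item[(P6)] $\pi(\one,\eta,\one,\one)=\eta$.
\end{enumerate}
Taking distinct letters for all tensor factors and parameters, the differences of the two sides form a finite list of multilinear $s$-identities. Choose $f_2$ as in Proposition \ref{polys}(2), with $r$ the largest degree in this list.

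An {\it eater} is a value of $\eta$, given together with its parameters, for which $w_1$ lies in the T-ideal generated by $f_2$. By construction, {\em {\rm (P1)--(P6)} hold in $\cJ$ whenever $\eta$ and $\eta'$ are eaters.} Let $I$ be the span of the eaters. It is a T-ideal by Lemma \ref{ideal}. It is not contained in $S$, as we see by taking $a=b=1$ and $w_1=f_2$, with all other variables distinct.

\begin{theorem}\label{annihilation}
Let $y\in N$ be homogeneous of degree $j$. Then
$$y\,L_{\eta_1}\cdots L_{\eta_{m-1}}\eta_m=0$$
for all $m>j$ and all $\eta_1,\ldots,\eta_m\in I$.
\end{theorem}

\noindent
{\bf Proof.} We may assume that the $\eta_i$ are eaters. For a nonempty sequence of eaters, define
$$\langle X\,|\,\eta_1\cdots\eta_m\,|\,X'\rangle=\pi\big(X,\eta_1,\eta_2*(\eta_3*\cdots*(\eta_m*\one)),X'\big),$$
where the third argument of $\pi$ is $\one$ if $m=1$. For $m\geq2$, we have
\begin{equation}\label{peel}
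\langle X\,|\,\eta_1\cdots\eta_m\,|\,X'\rangle=\langle X*\eta_1\,|\,\eta_2\cdots\eta_m\,|\,X'\rangle=\langle X\,|\,\eta_1\cdots\eta_{m-1}\,|\,\eta_m*X'\rangle.
\end{equation}
The first equality is (P3). The equality of the two outer terms is (P4) for $m=2$, and follows from the first equality by induction on $m$.

For a sequence $\omega$ of eaters, (P1), (P5) and (\ref{peel}) give
$$2L_\eta\langle\one\,|\,\omega\,|\,\one\rangle=\langle\one\,|\,\eta\,\omega\,|\,\one\rangle+\langle\one\,|\,\omega\,\eta\,|\,\one\rangle.$$
Together with (P6), this shows that $L_{\eta_1}\cdots L_{\eta_{m-1}}\eta_m$ is a combination of elements $\langle\one\,|\,\omega\,|\,\one\rangle$ with $\omega$ of length $m$. It therefore suffices to show that $y$ annihilates $\langle\one\,|\,\eta_1\cdots\eta_m\,|\,\one\rangle$.

For words $a,b$ in the letters, of length at most $j$, define tensors of length $3$ by $X_1=X'_1=\one$ and
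$$X_{za}=(z\ot X_a)*\eta_{|a|+1},\qquad X'_{bz}=\eta_{m-|b|}*(X'_b\ot z),$$
where $z$ is a letter. For $|a|+|b|\leq j$, put
$$\Theta(awb)=\langle X_a\,|\,\eta_{|a|+1}\cdots\eta_{m-|b|}\,|\,X'_b\rangle.$$
The middle sequence is nonempty because $m>j$. Since the words $awb$ form a basis of $AwA$, this defines a linear map on the elements of degree at most $j$ in the letters. By (P1), (P2) and (\ref{peel}),
\begin{align*}
2L_z\,\Theta(awb)&=\Theta(zawb)+\Theta(awbz),\\
U_{z,z'}\,\Theta(awb)&=\Theta(zawbz')+\Theta(z'awbz),
\end{align*}
as long as the degrees do not exceed $j$. The operators $L_z$ and $U_{z,z'}$, with $z$ and $z'$ letters, generate $\cU$. Hence $y\,\Theta(w)=\Theta(\theta(y)w)=0$.\qed

\section{Dimensions of free Jordan algebras}

We keep the T-ideal $I$ of the previous section. By Theorem \ref{PI}, $\cJ/I$ is small.

\subsection{Reversible elements}

\begin{proposition}\label{coker}
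The spaces $A/F_3$, $H/SJ$ and $\Gamma/\overline\cU$ are small.
\end{proposition}

\noindent
{\bf Proof.} Let $j\geq4$. The product of $j$ Jordan elements is alternating modulo $F_{j-1}$, so $F_j/F_{j-1}$ is a quotient of $\bigwedge^jSJ$. The identity $[a\cdot b,c]=[a,b\cdot c]+[b,a\cdot c]$ in $A$ gives the relation
$$(a\cdot b)\wedge\cdots\wedge c=a\wedge\cdots\wedge(b\cdot c)+b\wedge\cdots\wedge(a\cdot c)$$
in this quotient. Using it, we can reduce each factor except the last to a letter.

Thus $F_j/F_{j-1}$ is spanned by the products $x_1\cdots x_{j-1}u$, where the $x_i$ are letters and $u\in SJ$. If $u$ is an eater, then $x_{j-3}x_{j-2}x_{j-1}u\in F_3$, and the product lies in $F_{j-1}$. So $F_j/F_{j-1}$ is a quotient of $\bigwedge^{j-1}V\ot\cJ/I$. It follows that $c_{A/F_3}\leq e^tc_{\cJ/I}$. Finally, $H/SJ$ embeds in $A/F_3$, and (\ref{shift}) applies.\qed

\subsection{Generators for the special identities}

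\begin{proposition}\label{generators}
The two-sided ideal $N\subset\cU$ is generated by a small subspace.
\end{proposition}

\noindent
{\bf Proof.} Let $P$ be the tensor algebra of $W$. It maps onto $\cU$, and we let $N_P$ be the kernel of $P\to B$. We identify $W$ with its image in $B$. For $X=\overline\cU$, $\Gamma$ or $B$, let
$$K(X)=\ker(W\ot X\to X).$$
These are right $\overline\cU$-modules, and $K(\overline\cU)\simeq N_P/WN_P$. By induction on the degree, lifts of generators of $K(\overline\cU)$ generate $N_P$ as a two-sided ideal. So it suffices to show that $K(\overline\cU)$ is generated by a small subspace.

We first compute modulo $WB$. The relations $xa\ot b\equiv-a\ot xb$, for letters $x$, give $a\ot b\equiv(-1)^{|a|}\,1\ot a^*b$. Since $x\ot x'+x'\ot x\in WB$, we also have $1\ot a(xx'+x'x)b\equiv0$. Thus $B/WB$ is a quotient of $\bigwedge V$, and is small. By symmetry $B/BW$ is small, so $B$ is generated as a right $\overline\cU$-module by a small subspace.

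The exact sequence of right $B$-modules
$$0\to K(B)\to W\ot B\to B\to B/WB\to0$$
yields an exact sequence $\Tor_2^B(B/WB,k)\to K(B)\ot_Bk\to W$. The trivial module over $B=A\ot A$ has the free resolution
$$0\to B\ot V\ot V\to B\ot(V\oplus V)\to B\to k\to0.$$
So this $\Tor_2$ is a subspace of $B/WB\ot V\ot V$, and is small. Therefore $K(B)$ is generated by a small subspace over $B$, and hence also over $\overline\cU$.

The same is true of $K(\Gamma)$, which is a direct summand of $K(B)$ as a $\overline\cU$-module. The quotient $K(\Gamma)/K(\overline\cU)$ embeds in $W\ot\Gamma/\overline\cU$, which is small by Proposition \ref{coker}. We conclude by Lemma \ref{small}(3).\qed

\subsection{The asymptotic formula}

\begin{theorem}\label{main}
The spaces $S$ and $H/SJ$ are small. Equivalently, the map $\theta:\cU_2(\cJ)\to\Gamma$ has small kernel and small cokernel.
\end{theorem}

\noindent
{\bf Proof.} By (\ref{shift}) and Proposition \ref{coker}, it remains to prove that $N$ is small. Recall that the cube of an ideal in a Jordan algebra is an ideal. Put $I_1=I^3$ and $I_2=I_1^3$. These T-ideals are not contained in $S$, because $A$ is a domain. Let $\cR$ be the ideal of $\cU$ generated by $L_{I_1}$.

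{\it Step 1: the quotients $\cU/\cR^m$.} An element of $I_2$ that is linear in $w$ is a sum of products of three elements of $I_1$, two of which do not involve $w$. It therefore lies in $\cR w$. So $\cU/\cR$ is a quotient of the part of $\cJ/I_2$ linear in $w$, and is small by Theorem \ref{PI}.

By Lemma \ref{small}(3), $\cR=Z\,\cU$ for a small subspace $Z$. Then $\cR^i=Z^i\cU$, and $\cR^i/\cR^{i+1}$ is a quotient of $Z^{\ot i}\ot\cU/\cR$. Hence
\begin{equation}\label{powers}
c_{\cU/\cR^m}(t)\leq\gamma(t)^m\qquad(m\geq1),
\end{equation}
where $\gamma=(1+c_Z)\,c_{\cU/\cR}$ is tower-bounded.

{\it Step 2: annihilation.} By (\ref{basic}), the space $\mathfrak i=L_{I_1}+[L_\cJ,L_{I_1}]$ is stable under commutators with $L_\cJ$. Thus $\cR^m=\mathfrak i^m\cU$. Since $I_1\subseteq I\cdot I$, the second relation in (\ref{basic}) gives $\mathfrak i\subseteq L_I+L_IL_I$. So $\cR^mw$ is contained in the span of the elements $L_{\eta_1}\cdots L_{\eta_{l-1}}\eta_l$ with $l\geq m$ and $\eta_i\in I$.

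Let $y\in N$ be homogeneous of degree $j$. Theorem \ref{annihilation} now shows that $y\,\cR^{j+1}=0$. Applying the anti-involution, which preserves $N$ and $\cR$, we also get $\cR^{j+1}y=0$.

{\it Step 3: summation.} By Proposition \ref{generators}, $N=\cU Y\cU$ for a small subspace $Y=\bigoplus Y_j$, graded by degree. By Step 2, $\cU Y_j\cU$ is a quotient of $\cU/\cR^{j+1}\ot Y_j\ot\cU/\cR^{j+1}$. Using (\ref{powers}), we obtain
$$c_N(t)\leq\sum_{j\geq0}\dim Y(j)\,\frac{t^j}{j!}\,\gamma(t)^{2j+2}=\gamma(t)^2\,c_Y\big(t\gamma(t)^2\big).$$
The right side is tower-bounded.\qed

\bigskip
For $n\geq2$, we have
$$\dim\cJ(n)=\frac{n!}2+\dim S(n)-\dim(H/SJ)(n),$$
so Theorem A follows from Lemma \ref{small}(1). If $J$ is not a PI-algebra, then $\dim SJ(n)\leq c_n(J)\leq\dim\cJ(n)$. Together with Theorem \ref{PI}, this proves Corollary C.

The theorem also describes the $S_n$-module $\cJ(n)$. For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the irreducible character, $d_\lambda$ its degree, and $m_\lambda$ its multiplicity in $\cJ(n)$.

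\begin{corollary}
For some $q$ and all large $n$,
$$\sum_{\lambda\vdash n}\frac{d_\lambda^2}{n!}\,\Big|\frac{m_\lambda}{d_\lambda}-\frac12\Big|\leq\frac1{(\ln_qn)^n}.$$
In particular, $m_\lambda/d_\lambda$ tends to $\frac12$ in probability for the Plancherel measure.
\end{corollary}

\noindent
{\bf Proof.} The multiplicity of $\chi_\lambda$ in $H(n)$ is $\frac12(d_\lambda+\chi_\lambda(w_0))$, where $w_0$ is the reversal permutation. Hence
$$\sum_\lambda d_\lambda\,|m_\lambda-d_\lambda/2|\leq\dim S(n)+\dim(H/SJ)(n)+\tfrac12\sum_\lambda d_\lambda|\chi_\lambda(w_0)|.$$
The centralizer of $w_0$ has order $2^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!$. By the Cauchy-Schwarz inequality and the orthogonality relations, the last sum is at most $\big(n!\,2^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!\big)^{1/2}$.\qed

\subsection{Example: the Kashuba-Mathieu series}

Let $L(0)$ and $L(2)$ be the trivial and adjoint $\fsl_2(k)$-modules, and let $\lambda(X)=\sum(-1)^i\bigwedge^iX$. There are unique virtual $GL(V)$-characters $a$ and $b$ without constant term such that
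$$[\lambda(aL(2)+bL(0)):L(0)]=1\qquad\hbox{and}\qquad[\lambda(aL(2)+bL(0)):L(2)]=-V.$$
Conjecture 1 of \cite{KM} predicts that $a$ is the character of the augmentation ideal of $\cJ$; see also \cite[\S2]{DH}. Let $a(t)=\sum a_nt^n/n!$ be the generating function of the predicted multilinear dimensions.

\begin{corollary}\label{KMfails}
We have $a_n\neq\dim\cJ(n)$ for infinitely many $n$.
\end{corollary}

\noindent
{\bf Proof.} On exponential generating functions, $\lambda(X)$ becomes $\exp(-X)$. The character of $L(2)$ is $z+1+z^{-1}$, and
$$e^{-a(z+z^{-1})}=\sum_{j\in\mathbb Z}(-1)^j\,\mathrm I_j(2a)\,z^j,$$
where the $\mathrm I_j$ are the modified Bessel functions. Dividing the two defining equations, we find
$$t\,(\mathrm I_0+\mathrm I_1)(2a(t))=(\mathrm I_1+\mathrm I_2)(2a(t)).$$

Suppose that $a_n=\dim\cJ(n)$ for all large $n$. By Theorem A, $a(t)-\frac1{2(1-t)}$ is entire, so the equation holds on $\mathbb C\setminus\{1\}$. Let $t$ decrease to $1$ along the real axis. Then $x=-2a(t)$ tends to $+\infty$. We have $\mathrm I_j(-x)=(-1)^j\mathrm I_j(x)$ and
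$$\mathrm I_j(x)=\frac{e^x}{\sqrt{2\pi x}}\Big(1-\frac{4j^2-1}{8x}+O(x^{-2})\Big).$$
Hence $t=(\mathrm I_2-\mathrm I_1)(x)/(\mathrm I_0-\mathrm I_1)(x)$ tends to $-3$, a contradiction.\qed

\begin{remark}{\em
The bound on $H/SJ$ in Theorem A cannot be replaced by an exponential one. Map $A$ to the Clifford algebra of a generic symmetric form on $V$. Jordan elements are sent to sums of scalars and vectors. Multiply $x_1x_2x_3x_4$ by the products $\prod(x_i\cdot x_j)$ attached to the perfect matchings of $n-4$ further letters, and take reversible parts. The resulting elements are independent modulo $SJ$, so $\dim(H/SJ)(n)\geq(n-5)!!$ for even $n\geq6$.

We have not determined the best possible error term. In particular, we do not know whether the iterated logarithms in Theorems A and B are needed, or whether both bounds can be lowered to $C^n\sqrt{n!}$.}
\end{remark}

\end{document}
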